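\documentclass[12pt,a4paper]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bone}{\mathbf 1}
\newcommand{\wt}{\widetilde}
\newcommand{\dd}{\mathrm d}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof for the scaling limits of planar MDLA]{A short proof of the scaling limit theorem for external multi-particle DLA on the plane}
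\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\textsc{Nadtochiy}, \textsc{Shkolnikov} and \textsc{Zhang} proved that, in every diffusive limit point of a planar external multi-particle diffusion-limited aggregation (MDLA) process, the particles are Brownian motions absorbed by the limiting aggregate, and the growth condition of the supercooled Stefan problem holds as an inequality. We give a short, self-contained proof of their theorem under the same assumptions. The analysis of winding numbers and of Brownian self-intersections is replaced by two observations: (i) by Blumenthal's zero-one law, a Brownian path approximately traces the symbol $\#$ at arbitrarily small scales, and (ii) every such tracing blocks all curves that leave the center of the symbol. The growth inequality and the propagation of chaos both reduce to counting lattice sites.
\end{abstract}

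\maketitle

\section{Introduction and main results}\label{se:intro}

In the \textit{multi-particle diffusion-limited aggregation} (MDLA) of \textsc{Rosenstock} and \textsc{Marquardt} \cite{RoMa}, a cluster grows by capturing particles from a cloud of simultaneously moving random walkers. Like its one-particle-at-a-time relative, due to \textsc{Witten} and \textsc{Sander} \cite{WiSa}, the model is easy to simulate and hard to analyze. On the line, the growth exponents are known (see \cite{KeSi}, \cite{Sly}, \cite{ElNaSl}), and variants of the model have been linked to the \textit{single-phase supercooled Stefan problem} for the heat equation (see \cite{ChSw}, \cite{DT}, and \cite{DNS} for the well-posedness of that problem). In higher dimensions, we refer to \cite{SiSt}, \cite{Sly} for linear growth at high densities, and to \cite{CPZ}, \cite{PWZ} for recent variants.

\medskip

The relation between planar MDLA and the Stefan problem was examined by \textsc{Nadtochiy}, \textsc{Shkolnikov} and \textsc{Zhang} in \cite{NSZ}. Our purpose is to give a simpler proof of their main theorem. The model is the following. For $N\in\NN$, put $h=h_N:=N^{-1/d}$ and call $x+[-h/2,h/2]^d$ the \textit{cell} of the site $x\in h\ZZ^d$. The \textit{seed} $\Gamma^N_{0-}$ is a non-empty deterministic union of cells. Initially, $N$ particles occupy distinct sites outside of the seed, and their joint law is exchangeable. The bonds of $h\ZZ^d$ carry Poisson clocks of rate $h^{-2}/2$, independent of each other and of the initial positions. When a clock rings, each free particle at an end of the bond moves to the other end. At any time $t\ge0$, a free particle within distance $h/2$ of the aggregate is frozen (``absorbed'') and its cell joins the aggregate; this rule is iterated instantaneously until it applies to no free particle. We write $X^{i,N}_t$ for the position of the $i$-th particle and $\Gamma^N_t$ for the aggregate at time $t$.

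\medskip

Fix $T\in(0,\infty)$. Following \cite{NSZ}, we keep the particles and the aggregate constant on $[T,T+1]$, set $\Gamma^N_t:=\Gamma^N_{0-}$ for $t\in[-1,0)$, and describe the system by
\[
\mu^{X,N}:=\frac1N\sum_{i=1}^N\delta_{X^{i,N}}\in\cP(\cD)
\qquad\text{and}\qquad
D^N\in\cE,\quad D^N_t(x):=\mathrm{dist}(x,\Gamma^N_t).
\]
Here, $\cD:=\cD([0,T+1],\RR^d)$ and $\cE:=C(\RR^d,\cD([-1,T+1],\RR))$. As in \cite[Section 3]{NSZ}, spaces of c\`adl\`ag paths carry the Skorokhod M1 topology, spaces $\cP(\cdot)$ of probability measures carry the weak topology, and $\cE$ carries the topology of uniform convergence on compacts.

\begin{assumption}\label{asmp}
\begin{enumerate}[(a)]
\item The measures $\frac1N\sum_{i=1}^N\delta_{X^{i,N}_0}$ tend in distribution to a deterministic $\mu^X_0\in\cP(\RR^d)$.
\item The functions $D^N_{0-}:=\mathrm{dist}(\,\cdot\,,\Gamma^N_{0-})$ tend to a function $D_{0-}$ in $C(\RR^d,\RR)$. We let $\Gamma_{0-}:=\{D_{0-}=0\}$.
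\item For some $c>0$ and all $N$, every connected component of $\Gamma^N_{0-}$ has diameter at least $c$.
\item $\mathrm{Leb}(\Gamma_{0-}\,\Delta\,\Gamma^N_{0-})\to0$ as $N\to\infty$.
\end{enumerate}
\end{assumption}

\begin{theorem}[{\cite[Theorem 1.2]{NSZ}}]\label{thm:main}
\begin{enumerate}[(a)]
\item Under Assumption \ref{asmp}(a)--(b), every subsequence of $(\mu^{X,N},D^N)_{N\in\NN}$ contains one that converges in distribution on $\cP(\cD)\times\cE$. For almost every realization $(\mu^X,D)$ of any limit point, the sets $\Gamma_t:=\{x\in\RR^d:\,D_t(x)=0\}$, $t\in[0,T]$, are closed and non-decreasing, with $\Gamma_{0-}\subset\Gamma_0$ and $\Gamma_t=\bigcap_{t<s\le T}\Gamma_s$ for $t\in[0,T)$.
\item Let $d=2$. On a separate probability space, take $X_0\sim\mu^X_0$ and an independent standard Brownian motion $B$. For almost every realization $(\mu^X,D)$ of any limit point, the following hold with $\tau:=\inf\{t\in[0,T]:\,X_0+B_t\in\Gamma_t\}$, where $\inf\varnothing=\infty$.
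\begin{enumerate}
\item[(b.1)] Under Assumption \ref{asmp}(a)--(c), the canonical process under $\mu^X$, restricted to $[0,T]$, has the law of $(X_0+B_{t\wedge\tau})_{t\in[0,T]}$.
\item[(b.2)] Under Assumption \ref{asmp}(a)--(d), for all $t\in[0,T]$ and $\varphi\in C_c^\infty(\RR^2,[0,\infty))$,
\begin{equation}\label{eq:growth}
\int_{\Gamma_t\setminus\Gamma_{0-}}\varphi(x)\,\dd x\ \ge\ \EE\big[\varphi(X_0+B_\tau)\,\bone_{\{\tau\le t\}}\big].
\end{equation}
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{rmk}
When the area of the aggregate has no jumps, equality in \eqref{eq:growth} is the growth condition in the probabilistic formulation of the supercooled Stefan problem. By \cite[Example 5.8]{NSZ}, the inequality can be strict.
\end{rmk}

The only earlier proof of Theorem \ref{thm:main} known to us is the one in \cite{NSZ}. From it we retain the compactness argument for $D^N$ and the plan for part (b.1): a particle that comes close to the aggregate is soon absorbed, because its path encircles a piece of a large connected set. The proof becomes shorter in four places.

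\begin{enumerate}[(1)]
\item \textit{The crossing property.} The bulk of the work in \cite{NSZ} goes into showing that a Brownian loop remains closed under uniform perturbations. This uses winding numbers, Cauchy's theorem, and a second, randomized loop around the point where the first one closes (see \cite[Subsection 4.1]{NSZ}). We never close a loop. We ask the path to stay near one fixed curve shaped like $\#$, which is an open condition and hence automatically stable (Lemmas \ref{le:trace} and \ref{le:block}).
\item \textit{The passage to the limit.} We record the absorption times in the empirical measure. Part (b.1) then becomes two inequalities for one deterministic sequence of paths. No interpolated particle system, Skorokhod representation, or continuity of a hitting map is needed.
\item \textit{The growth inequality.} It is read off from the bound of one particle per site at time $T$, with no limit taken in the area of $\Gamma^N_t$.
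\item \textit{The propagation of chaos.} The coupling with a reflected random walk in \cite[Appendix A]{NSZ} is replaced by the remark that a particle has at most two neighbors along each axis.
\end{enumerate}

Each tool has a history. It is classical that planar Brownian motion surrounds its starting point immediately, as is the use of the support theorem and scaling in this context (see \cite[Section VII.1]{LeGall}, \cite{Bass}). Building a barrier from four rectangle crossings is the Russo--Seymour--Welsh construction of percolation theory (see \cite[Section 11.7]{Gri}). That two transversal crossings meet is an instance of the Poincar\'e--Miranda theorem; see also \cite{Mae} for its derivation from Brouwer's theorem. Related stability results for planar paths, which we do not use, are in \cite[Subsection 3.3]{Mas}, \cite[Section 5]{BCL}, and \cite[Section 3]{BeSa}. The reduction of the propagation of chaos to two particles is taken from \cite{Szn}; for interchange processes, arguments based on a randomly sampled pair of particles appear in \cite{RaVi}, \cite{KoVi}.

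\medskip

Section \ref{se:prelim} lists the properties of the model that enter the proof. Parts (a), (b.1), and (b.2) of Theorem \ref{thm:main} are established in Sections \ref{se:exist}, \ref{se:BM}, and \ref{se:Stefan}, in this order. The appendix treats the particle system without absorption.

\section{Preliminaries on the particle system}\label{se:prelim}

Let $\wt X^{1,N},\ldots,\wt X^{N,N}\in\cD$ be the paths produced by the same initial positions and clocks when absorption is switched off. They form the bond exclusion process, and they occupy distinct sites at all times. Let $\sigma^{i,N}$ be the minimum of $T$ and the absorption time of the $i$-th particle. We discard the null event on which two clocks ring together or some $\wt X^{i,N}$ jumps infinitely often.

\begin{lemma}\label{le:model}
Every realization of the $N$-particle system has the following properties.
\begin{enumerate}[(i)]
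\item Each $\wt X^{i,N}$ is a step function with jumps of length $h$, and $X^{i,N}=\wt X^{i,N}_{\cdot\wedge\sigma^{i,N}}$.
\item $D^N_t(\wt X^{i,N}_t)>h/2$ for $0\le t<\sigma^{i,N}$. If $\sigma^{i,N}<T$, then $\wt X^{i,N}_{\sigma^{i,N}}\in\Gamma^N_{\sigma^{i,N}}$.
\item The sets $\Gamma^N_t$ are non-decreasing in $t$, and every path component of $\Gamma^N_t$ contains a connected component of $\Gamma^N_{0-}$.
\item The sites $X^{1,N}_T,\ldots,X^{N,N}_T$ are distinct and lie outside of $\Gamma^N_{0-}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The moves of a free particle are dictated by the clocks alone, which gives (i). Property (ii) restates the absorption rule. For (iii), each new cell touches the existing aggregate, and the components of the seed are path connected because the seed is a union of cells. For (iv), a free particle is farther than $h/2$ from the aggregate, so none of its neighboring sites lies in the aggregate. Thus, it never jumps into the seed or onto an absorbed particle. Two free particles never share a site by (i).
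\end{proof}

Write $W\in\cP(\cD)$ for the law of a standard Brownian motion with the initial distribution $\mu^X_0$. Under Assumption \ref{asmp}(a), Proposition \ref{prop:LLN} shows that
\begin{equation}\label{eq:LLN}
\frac1N\sum_{i=1}^N\delta_{\wt X^{i,N}}\underset{N\to\infty}{\longrightarrow}W\quad\text{in distribution on }\cP(\cD).
\end{equation}
We use nothing about the dynamics beyond Lemma \ref{le:model} and \eqref{eq:LLN}.

\medskip

We need some standard facts about the M1 topology (see \cite[Chapters 11 and 12]{Whitt}). It is Polish, its Borel $\sigma$-algebra is generated by the evaluations, and the M1 distance is at most the uniform distance. Convergence in M1 implies convergence at each continuity point of the limit, and uniform convergence if the limit is continuous. Conversely, monotone real functions converge in M1 to a c\`adl\`ag function if they converge to it on a dense set that includes both endpoints. We also use the following observation twice.

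\begin{lemma}\label{le:support}
Let $Y_N$ be random elements of a Polish space whose laws converge weakly to $P$. Then, every point $y$ in the support of $P$ is the limit of a sequence of realizations $Y_N(\omega_N)$.
\end{lemma}

\begin{proof}
For each open ball $U$ around $y$, we have $\liminf_N\PP(Y_N\in U)\ge P(U)>0$. Hence, the distance from $y$ to the range of $Y_N$ tends to $0$.
\end{proof}

\section{Existence of limit points}\label{se:exist}

In this section, we prove Theorem \ref{thm:main}(a) and reduce the rest of the theorem to statements about deterministic sequences. Assumption \ref{asmp}(a)--(b) is in force from now on. Define
\[
\nu^N:=\frac1N\sum_{i=1}^N\delta_{(\wt X^{i,N},\,\sigma^{i,N})}\in\cP(\cD\times[0,T])
\qquad\text{and}\qquad S(b,\sigma):=b_{\cdot\wedge\sigma},
\]
so that $\mu^{X,N}=\nu^N\circ S^{-1}$. The Borel map $S\!:\cD\times[0,T]\to\cD$ is continuous at $(b,\sigma)$ whenever $b$ is continuous, since convergence to such a $b$ is uniform.

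\begin{definition}
A pair $(\nu,D)\in\cP(\cD\times[0,T])\times\cE$ is a \emph{pathwise limit} if the first marginal of $\nu$ is $W$ and, along some sequence $N\to\infty$, there are realizations of the $N$-particle systems for which $(\nu^N,D^N)\to(\nu,D)$.
\end{definition}

\begin{proposition}\label{prop:exist}
Every subsequence of $(\mu^{X,N},D^N)_{N\in\NN}$ contains one that converges in distribution. Almost every realization of any limit point equals $(\nu\circ S^{-1},D)$ for some pathwise limit $(\nu,D)$.
\end{proposition}

\begin{proof}
For a fixed $x$, all realizations of all $D^N_\cdot(x)$ are non-increasing, take values in the bounded interval $[0,\sup_ND^N_{0-}(x)]$, and are constant on $[-1,0)$ and on $[T,T+1]$. By Helly's theorem, any sequence of them has a pointwise convergent subsequence. Making the limit right-continuous changes it at countably many points at most, and not at the endpoints, so this subsequence converges in M1. In addition, the maps $x\mapsto D^N_\cdot(x)$ are $1$-Lipschitz. By the Arzel\`a--Ascoli theorem, all realizations of all $D^N$ lie in one compact set $\cK\subset\cE$.

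\medskip

For a compact $K\subset\cP(\cD)$, the set $\cQ(K)$ of all $\nu\in\cP(\cD\times[0,T])$ with first marginal in $K$ is compact, by Prokhorov's theorem and the compactness of $[0,T]$. Hence, \eqref{eq:LLN} implies that the laws of $(\nu^N,D^N)$ are tight. Within any given subsequence, choose one along which they converge, say to $\Pi$. By \eqref{eq:LLN} again, the support of $\Pi$ is contained in the compact set $\cQ(\{W\})\times\cK$. By Lemma \ref{le:support}, it consists of pathwise limits.

\medskip

Since $W$ is carried by continuous paths, the continuous mapping theorem shows that $\Phi(\nu,D):=(\nu\circ S^{-1},D)$ is continuous at each point of $\mathrm{supp}\,\Pi$. Therefore, the laws of $(\mu^{X,N},D^N)=\Phi(\nu^N,D^N)$ converge to $\Pi\circ\Phi^{-1}$, which is carried by the compact set $\Phi(\mathrm{supp}\,\Pi)$. The law of every limit point is of this form, as we may start from the subsequence that defines it.
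\end{proof}

For the remainder of Sections \ref{se:exist}--\ref{se:Stefan}, we fix a pathwise limit $(\nu,D)$ and realizations with $(\nu^N,D^N)\to(\nu,D)$. All limits in $N$ are taken along this sequence. In particular, \textit{the sets $\Gamma^N_t$ and $\Gamma_t=\{D_t=0\}$ are now deterministic}. Part (i) of the next lemma completes the proof of Theorem \ref{thm:main}(a).

\begin{lemma}\label{le:sets}
\begin{enumerate}[(i)]
\item The sets $\Gamma_t$, $t\in[0,T]$, are closed and non-decreasing, $\Gamma_{0-}\subset\Gamma_0$, and $\Gamma_t=\bigcap_{t<s\le T}\Gamma_s$ for $t\in[0,T)$.
\item The set $G:=\{(t,x)\in[0,T]\times\RR^d:\,x\in\Gamma_t\}$ is closed.
\item If $x_N\in\Gamma^N_{t_N}$ and $(t_N,x_N)\to(t,x)$ in $[0,T]\times\RR^d$, then $x\in\Gamma_t$.
\item If $x\in\Gamma_t$ and $0\le t<s\le T$, then $D^N_s(x)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $x$, we have $D^N_u(x)\to D_u(x)$ for all $u$ outside of a countable set $J_x$. By right-continuity, it follows that, for $t\in[-1,T+1)$, the function $D_t(x)$ is non-negative, non-increasing in $t$, $1$-Lipschitz in $x$, and equal to $D_{0-}(x)$ when $t<0$. These properties and the right-continuity give (i).

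In (iii), for $u>t$ outside of $J_x$, we get $D_u(x)=\lim_ND^N_u(x)\le\lim_N|x-x_N|=0$, and we let $u\downarrow t$. The same argument with $D$ in place of $D^N$ yields (ii). In (iv), pick $u\in(t,s)\setminus J_x$. Then, $D^N_s(x)\le D^N_u(x)\to D_u(x)=0$.
\end{proof}

\section{The limiting particles as absorbed Brownian motions}\label{se:BM}

For a continuous path $b\in\cD$, set
\[
\tau(b):=\inf\{t\in[0,T]:\,b_t\in\Gamma_t\},\qquad\rho(b):=\tau(b)\wedge T.
\]
Thus, $\tau$ is the entry time of $(t,b_t)$ into the deterministic closed set $G$. Consequently, $\rho$ is a stopping time of the canonical filtration, and $b_\tau\in\Gamma_\tau$ whenever $\tau\le T$.

\begin{theorem}\label{thm:char}
Let $d=2$ and let Assumption \ref{asmp}(a)--(c) hold. Then, $\sigma=\rho(b)$ for $\nu$-almost every $(b,\sigma)$.
\end{theorem}

As $b$ has the law $W$ under $\nu$, this identifies $\nu\circ S^{-1}$ with the law of $X_0+B_{\cdot\wedge\tau\wedge T}$. In view of Proposition \ref{prop:exist}, Theorem \ref{thm:main}(b.1) follows. We prepare the proof of Theorem \ref{thm:char} with one probabilistic and one topological lemma.

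\subsection{A stable crossing property}

Fix a continuous curve $\gamma\!:[1,2]\to\RR^2$ which, during four subintervals of $[1,2]$, runs from end to end along the four segments
\[
\{2\}\times[-4,4],\quad\{-2\}\times[-4,4],\quad[-4,4]\times\{2\},\quad[-4,4]\times\{-2\}.
\]
These segments form the symbol $\#$. What $\gamma$ does at other times plays no role.

\begin{lemma}\label{le:trace}
Let $\rho\le T$ be a stopping time. For $W$-almost every $b$, there are arbitrarily small $r>0$ with
\begin{equation}\label{eq:trace}
\max_{u\in[1,2]}\bigg|\frac{b_{\rho+r^2u}-b_\rho}{r}-\gamma(u)\bigg|<1.
\end{equation}
\end{lemma}

\begin{proof}
By the strong Markov property, $\beta_t:=b_{\rho+t}-b_\rho$, $t\in[0,1]$, is a standard Brownian motion. For $n\ge2$, let $E_n$ be the event that \eqref{eq:trace} holds with $r=1/n$. By scaling, all $E_n$ have the same probability $\alpha$. Wiener measure charges every uniform ball around a continuous path issued from the origin, and $\gamma$ extends to such a path on $[0,2]$, so $\alpha>0$. The event $\limsup_nE_n$ has probability at least $\alpha$ and is determined by $\beta|_{[0,\varepsilon]}$ for every $\varepsilon>0$. By Blumenthal's zero-one law, its probability is one.
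\end{proof}

\begin{lemma}\label{le:block}
Let $f\!:[1,2]\to\RR^2$ be a right-continuous step function with jumps of length at most $\eta$, such that $|f-\gamma|<1$ on $[1,2]$. Let $p$ be a continuous curve that starts in $[-1,1]^2$ and leaves $(-3,3)^2$. Then, some value of $f$ lies within distance $\eta/2$ of the range of $p$.
\end{lemma}

\begin{proof}
Stop $p=(p_1,p_2)$ upon its first exit from $(-3,3)^2$ and parametrize it by $[0,1]$. The four sides of the square are treated alike, so suppose that $p_1(1)=3$. Let $q=(q_1,q_2)\!:[0,1]\to\RR^2$ be the polygonal line through the successive values taken by $f$ while $\gamma$ runs along $\{2\}\times[-4,4]$, reversed if $\gamma$ runs downwards. Then,
\[
p_1(0)\le 1<q_1(t)<3=p_1(1),\qquad q_2(0)<-3\le p_2(s)\le3<q_2(1),\qquad s,t\in[0,1].
\]
These inequalities force $p$ and $q$ to meet. Indeed, $F(s,t):=(p_1(s)-q_1(t),\,q_2(t)-p_2(s))$ satisfies $F_1(0,\cdot)<0<F_1(1,\cdot)$ and $F_2(\cdot,0)<0<F_2(\cdot,1)$. With $\pi$ denoting the nearest point projection onto $[0,1]^2$, the continuous self-map $z\mapsto\pi(z-F(z))$ of $[0,1]^2$ has a fixed point by Brouwer's theorem. The sign conditions exclude fixed points on the boundary, and at an interior fixed point $F=0$. Finally, each point of $q$ is within $\eta/2$ of a value of $f$.
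\end{proof}

\subsection{Proof of Theorem \ref{thm:char}}

Take $(b,\sigma)$ in the support of $\nu$ such that $b$ is continuous and \eqref{eq:trace} holds, with $\rho=\rho(b)$, for arbitrarily small $r$. By Lemma \ref{le:trace}, $\nu$-almost every pair qualifies. By Lemma \ref{le:support}, applied to $\nu^N\to\nu$, there are labels $i_N$ such that
\[
(b^N,\sigma^N):=\big(\wt X^{i_N,N},\sigma^{i_N,N}\big)\underset{N\to\infty}{\longrightarrow}(b,\sigma).
\]
The convergence $b^N\to b$ is uniform because $b$ is continuous.

\medskip

\noindent\textbf{Step 1: $\rho\le\sigma$.} We may assume that $\sigma<T$. For large $N$, we then have $\sigma^N<T$, so $b^N_{\sigma^N}\in\Gamma^N_{\sigma^N}$ by Lemma \ref{le:model}(ii). Lemma \ref{le:sets}(iii) gives $b_\sigma\in\Gamma_\sigma$, whence $\rho\le\sigma$.

\medskip

\noindent\textbf{Step 2: $\sigma\le\rho$.} We may assume that $\rho<T$, so that $x:=b_\rho\in\Gamma_\rho$. Choose $r$ satisfying \eqref{eq:trace}, $\rho+2r^2<T$, and $9r<c$, and put $s:=\rho+r^2$. The following two statements hold for all large $N$.
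\begin{itemize}
\item The step function $f(u):=(b^N_{\rho+r^2u}-x)/r$, $u\in[1,2]$, has jumps of length $h/r$ and obeys $|f-\gamma|<1$. This is due to Lemma \ref{le:model}(i), the strict inequality in \eqref{eq:trace}, and the uniform convergence $b^N\to b$.
\item The set $(\Gamma^N_s-x)/r$ contains a curve $p$ that starts in $[-1,1]^2$ and leaves $(-3,3)^2$. Indeed, this set has a point in $[-1,1]^2$ by Lemma \ref{le:sets}(iv). By Lemma \ref{le:model}(iii) and Assumption \ref{asmp}(c), the path component of that point has diameter at least $c/r>9$, which exceeds the diameter $6\sqrt2$ of $(-3,3)^2$.
\end{itemize}
Lemma \ref{le:block} with $\eta=h/r$ now provides a time $t\in[s,\rho+2r^2]$ at which
\[
D^N_t(b^N_t)\le D^N_s(b^N_t)\le h/2.
\]
By Lemma \ref{le:model}(ii), $\sigma^N\le t\le\rho+2r^2$. Letting $N\to\infty$, and then $r\downarrow0$ through values satisfying \eqref{eq:trace}, we obtain $\sigma\le\rho$. \qed

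\begin{rmk}
The proof also works for $d=1$. There, one lets $\gamma$ run from $-4$ to $4$, and Lemma \ref{le:block} follows from the intermediate value theorem. Moreover, Lemma \ref{le:model}(iv) has not been used so far. Thus, as in \cite{NSZ}, the conclusion holds for other underlying particle systems with nearest neighbor jumps that satisfy \eqref{eq:LLN}.
\end{rmk}

\section{The growth inequality of the supercooled Stefan problem}\label{se:Stefan}

Since a site holds at most one particle, the limiting particle density is at most one. The next proposition makes this precise in every dimension.

\begin{proposition}\label{prop:density}
Under Assumption \ref{asmp}(a), (b), (d), for all Borel $\psi\!:\RR^d\to[0,\infty)$,
\begin{equation}\label{eq:density}
\int\psi(b_\sigma)\,\nu(\dd b,\dd\sigma)\le\int_{\RR^d\setminus\Gamma_{0-}}\psi(x)\,\dd x.
\end{equation}
\end{proposition}

\begin{proof}
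The claim compares two Radon measures on $\RR^d$, so we may take $\psi$ continuous and compactly supported. The cells of $X^{1,N}_T,\ldots,X^{N,N}_T$ have volume $1/N$ each. By Lemma \ref{le:model}(iv), their interiors are disjoint from one another and from $\Gamma^N_{0-}$. Hence,
\[
\int\psi(b_\sigma)\,\dd\nu^N=\frac1N\sum_{i=1}^N\psi(X^{i,N}_T)
\le\int_{\RR^d\setminus\Gamma^N_{0-}}\psi(x)\,\dd x+\sup_{|x-y|\le\sqrt d\,h}|\psi(x)-\psi(y)|.
\]
The function $(b,\sigma)\mapsto\psi(b_\sigma)$ is bounded and $\nu$-almost everywhere continuous, so the left-hand side tends to that of \eqref{eq:density}. The right-hand side tends to that of \eqref{eq:density} by Assumption \ref{asmp}(d).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b.2)]
Let $t\in[0,T]$ and $\varphi\in C^\infty_c(\RR^2,[0,\infty))$. By Theorem \ref{thm:char}, we have $b_\sigma=b_\tau\in\Gamma_\tau\subset\Gamma_t$ on $\{\tau\le t\}$, $\nu$-almost surely. Applying \eqref{eq:density} to $\psi=\varphi\,\bone_{\Gamma_t}$, we find
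\[
\int\varphi(b_\tau)\,\bone_{\{\tau\le t\}}\,\dd W
\le\int(\varphi\,\bone_{\Gamma_t})(b_\sigma)\,\dd\nu
\le\int_{\Gamma_t\setminus\Gamma_{0-}}\varphi(x)\,\dd x.
\]
Thus, every pathwise limit satisfies \eqref{eq:growth} for all $\varphi$ and all $t$, including $t=T$. Proposition \ref{prop:exist} concludes the proof.
\end{proof}

\appendix

\section{}\label{app}

It remains to prove \eqref{eq:LLN}, which is \cite[Proposition A.1]{NSZ} and, for $d=1$, goes back to \cite[Theorem 3.3]{Szn}. We rely on two general results.

\begin{enumerate}
\item[(F1)] Let $(Y^{1,N},\ldots,Y^{N,N})$ be exchangeable vectors with entries in a Polish space, and let $P$ be a probability measure on that space. Their empirical measures tend to $P$ in distribution if and only if the laws of $(Y^{1,N},Y^{2,N})$ tend to $P\otimes P$ (see \cite[Proposition 2.2(i)]{Szn}).
\item[(F2)] Let $Z^N$ be adapted c\`adl\`ag processes in $\RR^m$ such that the $Z^N-Z^N_0$ are square-integrable martingales, with jumps bounded by constants that tend to $0$. Suppose that their predictable covariation matrices are continuous in time and, at each time $t$, tend to $t\,\mathrm{Id}$ in probability. If the laws of $Z^N_0$ tend to $\lambda$, then $Z^N$ tends in distribution to a standard Brownian motion with the initial law $\lambda$, in the J1 and hence in the M1 topology on bounded time intervals.\footnote{For $Z^N-Z^N_0$, this is the martingale central limit theorem \cite[Chapter 7, Theorem 1.4]{EK}. Its hypotheses persist if the probability measure is weighted by $g(Z^N_0)/\EE[g(Z^N_0)]$ for a continuous $g\!:\RR^m\to[1,2]$. This gives the asymptotic independence of $Z^N-Z^N_0$ and $Z^N_0$.}
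\end{enumerate}

\begin{proposition}\label{prop:LLN}
For every $d\in\NN$, Assumption \ref{asmp}(a) implies \eqref{eq:LLN}.
\end{proposition}

\begin{proof}
The paths $\wt X^{i,N}$ are exchangeable, since the initial positions are and the clocks ignore the labels. By (F1), the initial laws of $Z^N:=(\wt X^{1,N},\wt X^{2,N})$ tend to $\mu^X_0\otimes\mu^X_0$, and it suffices to show that the laws of $Z^N$ tend to $W\otimes W$. We check the hypotheses of (F2) with $m=2d$.

\medskip

Let $e_1,\ldots,e_d$ be the standard basis of $\RR^d$. Whatever the configuration, a particle makes each of the jumps $\pm he_k$ at the rate $h^{-2}/2$. So, every coordinate of $Z^N-Z^N_0$ is a square-integrable martingale with jumps of size $h$ and predictable quadratic variation $t$. Two different coordinates of $Z^N$ jump together only when the two particles trade places across a bond. Therefore, the only non-zero mixed covariations are
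\[
\big\langle e_k\cdot\wt X^{1,N},\,e_k\cdot\wt X^{2,N}\big\rangle_t
=-\frac12\int_0^t\bone_{\{\wt X^{2,N}_s-\wt X^{1,N}_s=\pm he_k\}}\,\dd s,\qquad k=1,\ldots,d.
\]
The two sites $\wt X^{1,N}_s\pm he_k$ hold at most two particles in total. By exchangeability,
\[
\PP\big(\wt X^{2,N}_s-\wt X^{1,N}_s=\pm he_k\big)
=\frac1{N-1}\,\EE\bigg[\sum_{j=2}^N\bone_{\{\wt X^{j,N}_s-\wt X^{1,N}_s=\pm he_k\}}\bigg]\le\frac2{N-1}.
\]
The mixed covariations thus tend to $0$ in $L^1$, and (F2) applies.
\end{proof}

\end{document}
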